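\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
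\newcommand{\ds}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[BD and BL classes in hulls]{Bounded distance and bi-Lipschitz equivalence classes in hulls of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A minimal hull of Delone sets is known to contain either continuum many bounded distance equivalence classes or just one, which is then the class of a lattice. We extend this dichotomy to Delone sets with a much weaker recurrence property, and show that in any hull all non-lattice classes are null for every invariant measure. We then prove that a minimal hull also contains either one or continuum many bi-Lipschitz classes, but that in each dimension $d\ge2$ the single class need not be the class of a lattice. This answers a question of Smilansky and Solomon.
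\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set $\Lambda\subset\R^d$ is a \emph{Delone set} with parameters $r,R>0$ if it meets every open ball of radius $r$ at most once and every closed ball of radius $R$ at least once. There are two standard ways to compare such sets. They are \emph{bounded distance equivalent} (\emph{bde}) if some bijection between them moves all points by a bounded amount. They are \emph{bi-Lipschitz equivalent} (\emph{ble}) if some bijection $f$ between them is \emph{$K$-bi-Lipschitz} for some $K$, that is,
\[ K^{-1}\|x-y\|\le\|f(x)-f(y)\|\le K\|x-y\|\qquad\text{for all }x,y. \]
The first relation implies the second. A Delone set that is ble to $\Z^d$ is called \emph{rectifiable}. On the line every Delone set is rectifiable. Burago and Kleiner \cite{BK} and McMullen \cite{McM} showed that this fails for $d\ge2$, and Magazinov \cite{Mag} showed that there are then $2^{\aleph_0}$ ble classes. The sets that are bde to a lattice were characterised by Laczkovich \cite{Lac}. For a recent survey see \cite{SS2}.

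The Delone sets with given parameters form a compact metrisable space in the Chabauty--Fell (or local rubber) topology. The \emph{hull} $\X_\Lambda$ is the closure of the set of translates of $\Lambda$. It is \emph{minimal} if all its translation orbits are dense. If $\Lambda$ has \emph{finite local complexity} (FLC), meaning finitely many patches of each size up to translation, then $\X_\Lambda$ is minimal exactly when $\Lambda$ is \emph{repetitive}, meaning that the copies of each patch are relatively dense; see \cite{BG}.

How many classes does a hull contain? After work of Solomon \cite{Sol} on substitution tilings, Frettl\"oh, Garber and Sadun \cite{FGS} proved that the number of bde classes is $1$ or $2^{\aleph_0}$ if $\Lambda$ is repetitive, has FLC and has a density. Independently, Smilansky and Solomon \cite{SS1} proved for every minimal hull that either all its elements are bde to a lattice or there are $2^{\aleph_0}$ bde classes. They asked \cite[Section 1]{SS1} whether their theorem remains true for bi-Lipschitz equivalence. In this paper we strengthen both theorems and answer this question.

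For a neighbourhood $U$ of $\Lambda$ in $\X_\Lambda$ let $\Ret(U)=\{t\in\R^d\mid\Lambda-t\in U\}$. We say that $\Lambda$ has \emph{ample returns} if for each such $U$ there is $m$ such that every vector of $\R^d$ has the form $\pm t_1\pm\dots\pm t_m$ with $t_i\in\Ret(U)$. This holds if $\X_\Lambda$ is minimal, since then $\Ret(U)$ is a relatively dense neighbourhood of $0$.

\begin{thm}\label{thm:bd}
Let $\Lambda$ be a Delone set in $\R^d$.
\begin{enumerate}
\item[(a)] Suppose that $\Lambda$ has ample returns. Then either all elements of $\X_\Lambda$ are bde to one lattice, or every bde class is meagre in $\X_\Lambda$ and there are $2^{\aleph_0}$ classes.
\item[(b)] With no assumption on $\Lambda$, a bde class whose members are not bde to a lattice is null for every translation invariant Borel probability measure on $\X_\Lambda$.
\end{enumerate}
\end{thm}

In particular, patches need not recur with bounded gaps.

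\begin{cor}\label{cor:freq}
If $\Lambda$ has FLC and each of its patches has positive upper frequency, then $\X_\Lambda$ contains either one or $2^{\aleph_0}$ bde classes.
\end{cor}

The proofs in \cite{FGS,SS1} count points in patches of large discrepancy. We use Baire category instead, which applies to bi-Lipschitz equivalence as well.

\begin{thm}\label{thm:bl}
If $\X_\Lambda$ is minimal, then exactly one of the following holds.
\begin{enumerate}
\item[(i)] All elements of $\X_\Lambda$ are rectifiable.
\item[(ii)] No element is rectifiable, and $\X_\Lambda$ is a single ble class.
\item[(iii)] No element is rectifiable, every ble class is meagre in $\X_\Lambda$, and there are $2^{\aleph_0}$ classes.
\end{enumerate}
\end{thm}

Thus the number of classes is again $1$ or $2^{\aleph_0}$, and the question of Smilansky and Solomon comes down to whether case (ii) can be excluded. Our main result is that it cannot.

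\begin{thm}\label{thm:main}
Let $d\ge2$. Each of the three cases of Theorem \ref{thm:bl} occurs for a repetitive Delone set in $\R^d$ with FLC. In case {\rm(ii)} the set can be chosen to have a density.
\end{thm}

Repetitive non-rectifiable sets were constructed by Cortez and Navas \cite{CN}, and Haynes \cite{Hay} recently found a non-rectifiable regular cut-and-project set. The new difficulty in case (ii) is that the set must look the same from each of its points, up to a fixed bi-Lipschitz constant. The obstruction to rectifiability therefore cannot be confined to exceptional regions.

\section{Auxiliary results}\label{sec:aux}

We write $\#M$ for cardinality, $\mu$ for Lebesgue measure, $B_r(x)$ for a closed ball, and $B_r=B_r(0)$. Let $\Delta(\Lambda,\Lambda')\in[0,\infty]$ be the infimum of $\sup_x\|f(x)-x\|$ over all bijections $f\colon\Lambda\to\Lambda'$. It satisfies the triangle inequality and is invariant under simultaneous translation. We write $\Lambda\sim_K\Lambda'$ if there are a $K$-bi-Lipschitz bijection $f\colon\Lambda\to\Lambda'$ and a point $x\in\Lambda$ with $x,f(x)\in B_K$. Clearly
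\begin{equation}\label{eq:simK}
\begin{aligned}
\Lambda\sim_K\Lambda'&\ \Longrightarrow\ \Lambda+t\sim_{K+\|t\|}\Lambda',\\
\Lambda\sim_K\Lambda'\sim_K\Lambda''&\ \Longrightarrow\ \Lambda\sim_{3K^2}\Lambda''.
\end{aligned}
\end{equation}
We need two classical theorems.

\begin{thm}[Hall, Rado \cite{Rado}]\label{thm:hall}
A locally finite bipartite graph has a perfect matching if, for all $k\in\N$, any $k$ vertices on the same side have together at least $k$ neighbours.
\end{thm}

\begin{thm}[Mycielski, see {\cite[Theorem 19.1]{Kec}}]\label{thm:myc}
Let $X$ be a non-empty compact metric space without isolated points and let $E\subset X\times X$ be meagre. Then there is a Cantor set in $X$ such that $(x,y)\notin E$ for any two distinct points $x,y$ of it.
\end{thm}

\begin{lem}\label{lem:closed}
Among Delone sets with given parameters, the relations $\Delta(\Lambda,\Lambda')\le K$ and $\Lambda\sim_K\Lambda'$ are closed.
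\end{lem}
\begin{proof}
Let $\Lambda_n\to\Lambda$ and $\Lambda_n'\to\Lambda'$, and let $f_n\colon\Lambda_n\to\Lambda'_n$ witness the relation (up to $1/n$ in the first case). Each $x\in\Lambda$ is a limit of points $x_n\in\Lambda_n$, unique for large $n$, and $f_n(x_n)$ is bounded. Along a diagonal subsequence, $f_n(x_n)$ converges to a point $f(x)\in\Lambda'$ for every $x$. Do the same for $f_n^{-1}$. The two limit maps are mutually inverse and satisfy the required bounds.
\end{proof}

The next argument is standard in descriptive set theory.

\begin{lem}\label{lem:baire}
Let $E_K$ be either of the relations in Lemma \ref{lem:closed}, restricted to $\X_\Lambda$, so that $E=\bigcup_{K\in\N}E_K$ is bde or ble. If all sections $\{\Lambda'\mid(\Lambda',\Lambda_0)\in E_K\}$ have empty interior, then all $E$-classes are meagre and there are $2^{\aleph_0}$ of them.
\end{lem}
\begin{proof}
Each class is a countable union of closed sections, hence meagre. In particular there are no isolated points. The closed set $E_K$ contains no product of non-empty open sets, so $E$ is meagre. Theorem \ref{thm:myc} gives at least $2^{\aleph_0}$ classes, and $\X_\Lambda$ has at most $2^{\aleph_0}$ elements.
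\end{proof}

The following criterion is due to Dudko and Favorov \cite{DF}. For Delone sets it has a short proof.

\begin{lem}\label{lem:DF}
If $\Delta(\Lambda,\Lambda+t)<D$ for all $t\in\R^d$, with $D<\infty$, then $\Lambda$ is bde to a lattice.
\end{lem}
\begin{proof}
Choose $r_n\to\infty$ such that $\#(\Lambda\cap B_{r_n})/\mu(B_{r_n})$ tends to some $\rho>0$. For compact $E$, the mean of $\#((\Lambda+t)\cap E)$ over $t\in B_{r_n}$ tends to $\rho\mu(E)$. Comparing $\Lambda$ with $\Lambda+t$ and averaging gives
\[ \#(\Lambda\cap E)\le\rho\mu(E+B_D),\qquad \rho\mu(E)\le\#(\Lambda\cap(E+B_D)). \]
Take a grid of cubes of volume $1/\rho$, and join each point of $\Lambda$ to the cubes within distance $D$. By these inequalities Theorem \ref{thm:hall} applies.
\end{proof}

\begin{exam}
As observed in \cite{SS1}, the hull of $-2\N\cup\{0\}\cup\N$ consists of the translates of this set, of $\Z$ and of $2\Z$. It has three bde classes, so some recurrence is necessary in Theorem \ref{thm:bd}(a). The invariant measures are carried by the two lattice classes, as part (b) requires.
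\end{exam}

\section{Proofs of Theorems \ref{thm:bd} and \ref{thm:bl}}

In both proofs, a class that is large in the sense of category or measure yields a constant that works for all translates at once.

\begin{proof}[Proof of Theorem \ref{thm:bd}]
(a) By Lemma \ref{lem:baire} we may assume that $\Delta(\cdot,\Lambda_0)\le K$ on a non-empty open set, for some $K$ and $\Lambda_0$. This open set contains a translate of $\Lambda$. Translating it, we get a neighbourhood $U$ of $\Lambda$ of $\Delta$-diameter at most $2K$. The function $t\mapsto\Delta(\Lambda,\Lambda-t)$ is even, subadditive, and at most $2K$ on $\Ret(U)$. So it is at most $2Km$ everywhere, and by Lemma \ref{lem:DF} the set $\Lambda$ is bde to a lattice $L$. Then $\Delta(\Lambda-t,L)$ is bounded in $t$, and Lemma \ref{lem:closed} shows that all elements of $\X_\Lambda$ are bde to $L$.

(b) If the class of $\Lambda_0$ has positive measure, then so does $C=\{\Lambda'\mid\Delta(\Lambda',\Lambda_0)\le K\}$ for some $K$. By invariance, a maximal family of pairwise disjoint translates $C+t_i$ is finite. Every translate $C+t$ meets some $C+t_i$, and then $\Delta(\Lambda_0+t,\Lambda_0+t_i)\le2K$. Hence $\Delta(\Lambda_0+t,\Lambda_0)\le2K+\max_i\|t_i\|$ for all $t$, and Lemma \ref{lem:DF} applies to $\Lambda_0$.
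\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:freq}]
Each set $\Ret(U)$ has positive upper Lebesgue density. So a maximal family of pairwise disjoint translates $\Ret(U)+t_i$ is finite, and the sets $\Ret(U)-\Ret(U)+t_i$ cover $\R^d$. Since $\Ret(U)$ is a neighbourhood of $0$, the set $\Lambda$ has ample returns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bl}]
If $\Lambda_0\in\X_\Lambda$ is rectifiable, then there is $K$ with $\Lambda_0-t\sim_K\Z^d$ for all $t$, because we may compose with translations of $\Z^d$. Minimality and Lemma \ref{lem:closed} then give (i).

Next suppose that some section of some $\sim_K$ has non-empty interior. By minimality and compactness, finitely many translates of it cover $\X_\Lambda$. By \eqref{eq:simK} there is $K'$ such that
\begin{equation}\label{eq:uniform}
\Lambda'\sim_{K'}\Lambda''\qquad\text{for all }\Lambda',\Lambda''\in\X_\Lambda,
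\end{equation}
so (i) or (ii) holds. If there is no such section, then Lemma \ref{lem:baire} gives (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $d\ge2$. Case (i) occurs for $\Z^d$, and case (iii) will be treated at the very end. The work lies in case (ii).

We shall discretise a density $\rho(x)=1+\sum_kg_k(x/L_k)$, where the $g_k$ are small periodic functions and the scales $L_k$ grow quickly. Each $g_k$ has two properties. First, a $K$-bi-Lipschitz map with Jacobian $1+g_k$ stretches more at small scales than at large ones, by a factor depending only on $K$ and $d$. This rules out rectifiability, following the idea of \cite{BK}. Second, a slowly varying map that preserves the coarser part of $\rho$ can be corrected, at very small cost, so as to preserve $g_k$ as well. These costs are summable, which gives a single class.

The function $g_k$ is supported in tiny cells placed along curves. Each cell carries one of $N+1$ patterns, indexed by a \emph{depth} between $0$ and $N$. Depth $0$ is the constant density and depth $N$ forces a definite stretch, while changing the depth by one costs only $O(1/N)$. The curves come in generations of decreasing depth, and each generation approximates all relevant images of the earlier ones. A back-and-forth argument then corrects a given map so that it sends cells to cells of almost the same depth.

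We fix some notation. Diffeomorphisms are smooth orientation preserving diffeomorphisms of $\R^d$. The \emph{distortion} of a matrix is $\ds{A}=\max\{\|A\|,\|A^{-1}\|\}$, and that of a diffeomorphism is $\ds f=\sup_x\ds{Df(x)}$, its bi-Lipschitz constant. A family of diffeomorphisms is \emph{bounded} if $\ds f$ and each of the quantities $\sup\|D^jf\|$, $j\ge2$, are bounded on it. Composition and inversion preserve boundedness. The push-forward of a function is $f_*u=(u/|\det Df|)\circ f^{-1}$. A \emph{$K$-realisation} of $\sigma$ is a $K$-bi-Lipschitz map $f$ with $|\det Df|=\sigma$ almost everywhere. Finally, $Q=[0,1]^d$, $I$ is the segment from $0$ to $e_1$, and
\[ \Lip_sf=\sup_{\|x-y\|\ge s}\frac{\|f(x)-f(y)\|}{\|x-y\|},\qquad \Lip f=\sup_{s>0}\Lip_sf,\qquad\Lip_\infty f=\inf_{s>0}\Lip_sf, \]
the last for maps with unbounded domain. We use two standard facts. The Jacobian of a bi-Lipschitz map of a cube has almost everywhere the same sign. Jacobians converge weak* under uniform convergence of uniformly Lipschitz maps.

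\medskip
We begin with the patterns. Fix an even integer $N\ge200$, put $\epsilon=1/N$, and fix $M\ge1$. A \emph{pattern} is a smooth function $\sigma$ with $|\sigma-1|\le25\epsilon$ such that $\sigma-1$ is supported in the interior of $Q$. Write $\sigma\approx_\gamma\sigma'$ if for every matrix $A$ with $\ds A\le M$ there is a diffeomorphism $\phi$, supported in the interior of $Q$, with
\[ \phi_*\sigma=\sigma'\qquad\text{and}\qquad\sup_x\ds{A\,D\phi(x)A^{-1}}<e^\gamma. \]
This relation is symmetric, and the costs $\gamma$ add under composition. The inequality is an open condition on $A$, so finitely many $\phi$ serve for all $A$. It will be essential that our costs do not depend on $M$.

Fix a smooth function $0\le\beta\le1$, supported in $[-\frac12,\frac12]$, with $\beta(0)=1$. We use two $1$-periodic profiles $w$ of mean zero, namely $\cos2\pi t$ and
\[ w_\epsilon(t)=\sum_{m\in\Z}\beta\Big(\frac{t-m}{\epsilon}\Big)-\epsilon\int\beta . \]
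Note that $-\epsilon\le w_\epsilon\le1$ and $w_\epsilon(0)\ge1-\epsilon$. Let $\hat w$ be periodic with $\hat w''=w$. For both profiles $|\hat w'w'|$ is bounded by an absolute constant, since $|\hat w_\epsilon'|\le2\epsilon$ and $|w_\epsilon'|\le\sup|\beta'|/\epsilon$.

\begin{lem}\label{lem:wave}
There is an absolute constant $C_1$ with the following property. Let $\sigma$ be a pattern, let $a$ be smooth and supported in the interior of $Q$ with $|a|\le25\epsilon$, let $\xi$ be a unit vector, $x_0\in\R^d$, and $w$ one of the two profiles. Then there are smooth functions $v_n$, supported in $\supp a$, with
\[ v_n(x)=a(x)\,w(n\xi\cdot(x-x_0))+O(1/n) \]
uniformly in $x$, such that $\sigma\approx_{C_1\epsilon}\sigma+v_n$ for all large $n$, by diffeomorphisms supported in $\supp a$.
\end{lem}
\begin{proof}
We use Moser's flow method \cite{Mos}. Let $u=n^{-2}a(x)\hat w(n\xi\cdot(x-x_0))$ and $v_n=\partial_\xi^2u$. Given $A$, put $\zeta=A^{-1}A^{-T}\xi/\|A^{-T}\xi\|^2$. Then $\zeta\cdot\xi=1$, and $A\zeta\xi^TA^{-1}$ is an orthogonal projection. The field
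\[ V=(\partial_\xi u)\,\zeta-(\partial_{\zeta-\xi}u)\,\xi \]
has divergence $v_n$. For $0\le t\le1$ let $\sigma_t=\sigma+tv_n$, which is at least $\frac12$ for large $n$, and let $Y_t=-V/\sigma_t$. Then $\partial_t\sigma_t+\dv(\sigma_tY_t)=0$, so the time-one map $\phi$ of $Y_t$ satisfies $\phi_*\sigma=\sigma+v_n$.

As $\zeta-\xi\perp\xi$, we have $V=n^{-1}a\hat w'\zeta+O(n^{-2})$ and $DV=aw\,\zeta\xi^T+O(1/n)$. Also $\nabla\sigma_t=tnaw'\xi+O(1)$. Hence
\[ DY_t=\Big(-\frac{aw}{\sigma_t}+\frac{ta^2\hat w'w'}{\sigma_t^2}\Big)\zeta\xi^T+O(1/n), \]
uniformly for $\ds A\le M$. So $\sup\|A\,DY_tA^{-1}\|<C_1\epsilon$ for large $n$, with $C_1$ absolute, and Gronwall's inequality gives the claim.
\end{proof}

The next lemma gains a stretch of order $\epsilon$ at a cost of the same order. A gain of order $\epsilon^2$ would not suffice.

\begin{lem}\label{lem:step}
For $K\ge1$ there is $c=c(K,d)\in(0,1)$ with the following property. Let $\sigma$ be a pattern with $|\sigma-1|\le h$, where $3\epsilon\le h\le25\epsilon/(1+2\epsilon)$. Let $0<s\le1$, and let $\cU$ be a weak* open neighbourhood of $\sigma$ in $L^\infty(Q)$. Then there is a pattern $\sigma''\in\cU$ with $|\sigma''-1|\le(1+2\epsilon)h$ and $\sigma\approx_{2C_1\epsilon}\sigma''$, such that every $K$-realisation $f\colon Q\to\R^d$ of $\sigma''$ satisfies
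\[ \Lip f\ge(1+c\epsilon)\Lip_sf . \]
\end{lem}
\begin{proof}
Let $\delta>0$ be small in terms of $\epsilon,K,d$. There are finitely many pairwise disjoint closed segments $I_i$ in the interior of $Q$ such that each $K$-Lipschitz map $f$ on $Q$ stretches the distance between the endpoints of some $I_i$ by a factor of at least $\Lip_sf-\delta$. Indeed, take finitely many segments, no two collinear, that closely approximate all segments of length at least $s$. Delete very short open pieces around the crossing points, and use the triangle inequality.

First we reset the density on the segments. Choose cutoff functions $0\le\chi_i\le1$ with disjoint supports in the interior of $Q$ and $\chi_i=1$ on $I_i$. Apply Lemma \ref{lem:wave} for each $i$, with $a=\chi_i(1-\sigma)$, $w=w_\epsilon$, $\xi\perp I_i$ and $x_0\in I_i$. As the supports are disjoint, we get $\sigma'\approx_{C_1\epsilon}\sigma$, and on $\supp\chi_i$ we have $\sigma'-1=(\sigma-1)(1-\chi_iw_\epsilon)+O(1/n)$. Fix $n$ so large that $\sigma'\in\cU$, that $|\sigma'-1|\le(1+2\epsilon)h$, and that $|\sigma'-1|<\epsilon$ on each $I_i$.

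Now we add oscillations along the segments. Thicken each $I_i$ to a box $T_i$, the product of $I_i$ with a $(d-1)$-cube of diameter less than $\delta/(2K)$. If the boxes are thin enough, there are cutoff functions $0\le\chi'_i\le1$, equal to $1$ on $T_i$, with disjoint supports in the interior of $Q$ on which $|\sigma'-1|<\epsilon$. Apply Lemma \ref{lem:wave} to $\sigma'$ with $a=\epsilon\chi_i'$, the cosine profile, $\xi$ parallel to $I_i$, $x_0$ an endpoint of $I_i$, and a new large $n$. The result is a pattern $\sigma''\in\cU$ with the required bound and cost.

Let $f$ be a $K$-realisation of $\sigma''$, put $L=\Lip f$, and take $I_i$ as in the first paragraph. Choose orthonormal coordinates in source and target such that $x_0=0$, $T_i=[0,l]\times T'$, the vector $f(le_1)-f(0)$ is a positive multiple of $e_1$, and $\det Df>0$ almost everywhere. Writing a bar for the mean over $T_i$, and integrating along the segments parallel to $I_i$, we get
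\begin{equation}\label{eq:deficit}
\overline{L-\partial_1f_1}\le L-\Lip_sf+2\delta .
\end{equation}
Let $X=Df(x)$, and let $X'$ be $X$ without its first row and column. Since $\|X\|\le L$, the square of any off-diagonal entry of the first row or column is at most $L^2-X_{11}^2\le2L(L-X_{11})$. Each term of $\det X-X_{11}\det X'$ contains two such entries. Therefore
\begin{equation}\label{eq:det}
|\det X-L\det X'|\le CK^{d-1}(L-X_{11}),\qquad C=C(d)\ge1.
\end{equation}

For $K$-Lipschitz maps $u,v\colon T'\to\R^{d-1}$ we have $|\int_{T'}(\det Du-\det Dv)|\le C(K,T')\sup\|u-v\|$, as one sees by replacing one component at a time and using Stokes' theorem. So $x_1\mapsto\int_{T'}\det X'$ is Lipschitz, with a constant independent of $f$ and $n$. Hence, as $n\to\infty$ and uniformly in $f$,
\[ \overline{\det X'\cdot\cos2\pi nx_1}\to0,\qquad\text{while}\qquad\overline{\det X\cdot\cos2\pi nx_1}=\overline{\sigma''\cos2\pi nx_1}\to\frac\epsilon2 . \]
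For large $n$, \eqref{eq:deficit} and \eqref{eq:det} now give $\epsilon/3\le CK^{d-1}(L-\Lip_sf+2\delta)$. With $\delta=\epsilon/(24CK^{d-1})$ and $\Lip_sf\le K$, the claim follows for $c=1/(4CK^d)$.
\end{proof}

\begin{prop}\label{prop:patterns}
For $K\ge1$ there are patterns $\sigma_0=1,\sigma_1,\dots,\sigma_N$ with $\sigma_j\approx_{2C_1\epsilon}\sigma_{j+1}$, such that every $K$-realisation $f\colon Q\to\R^d$ of $\sigma_N$ satisfies
\[ \Lip f\ge(1+c/2)\,\|f(e_1)-f(0)\|. \]
\end{prop}
\begin{proof}
We arrange inductively that $|\sigma_j-1|\le3\epsilon(1+2\epsilon)^j$, which is less than $25\epsilon$ for $j\le N$, and that each $K$-realisation of $\sigma_j$ satisfies
\begin{equation}\label{eq:gain}
\Lip f>(1+c\epsilon)^{j-1}\|f(e_1)-f(0)\|.
\end{equation}
This is trivial for $j=0$. Given $\sigma_j$, there are $s>0$ and a weak* neighbourhood $\cU$ of $\sigma_j$ such that \eqref{eq:gain} holds, with $\Lip_s$ in place of $\Lip$, for all $K$-realisations of all patterns in $\cU$. Otherwise the Arzel\`a--Ascoli theorem and the weak* convergence of Jacobians would produce a $K$-realisation of $\sigma_j$ violating \eqref{eq:gain}. Lemma \ref{lem:step} now provides $\sigma_{j+1}$. Finally, $(1+c\epsilon)^{N-1}\ge1+c/2$.
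\end{proof}

We turn to the curves that will carry the patterns. To move them we need a pasting lemma for volume preserving maps. Results of this kind are well known, and we prove the version that we use.

\begin{lem}\label{lem:paste}
{\rm(a)} Let $W\subset O\subset B_2$, with $W$ compact and $O$ open. There are a neighbourhood $\cN$ of the identity in $C^\infty(B_3,\R^d)$ and a $C^\infty$-continuous map $G\mapsto H_G$ from $\cN$ to the diffeomorphisms supported in $O$, such that $H_{\rm id}={\rm id}$, $H_G=G$ on $W$, and $H_G$ preserves volume whenever $G$ does.

{\rm(b)} For $D\ge1$ there is a bounded family of volume preserving diffeomorphisms supported in $B_3$ which contains, for each $y\in B_1$ and each matrix $E$ with $\det E=1$ and $\ds E\le D$, a map $J$ with $J(0)=y$ and $DJ(0)=E$.
\end{lem}
\begin{proof}
For a vector field $V$ on a ball about $0$ and a cutoff function $\chi$ supported in its interior, put
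\[ \Omega_{ij}(x)=\int_0^1s^{d-2}\big(V_i(sx)x_j-V_j(sx)x_i\big)\,ds,\qquad V^\chi=\chi V+\Omega\nabla\chi . \]
If $\dv V=0$, then $\sum_j\partial_j\Omega_{ij}=\int_0^1\frac{d}{ds}(s^{d-1}V_i(sx))\,ds=V_i$. In that case $V^\chi_i=\sum_j\partial_j(\chi\Omega_{ij})$, and $\dv V^\chi=0$ because $\Omega$ is antisymmetric.

(a) For $G$ near the identity let $A=DG(0)$ and
\[ G_t(x)=tG(0)+e^{(t-1)\log A}\int_0^1DG(stx)\,x\,ds\qquad(0\le t\le1). \]
This is a path of maps near the identity, with $G_0={\rm id}$, $G_1=G$ and $DG_t(x)=e^{(t-1)\log A}DG(tx)$. Its velocity field $V_t=(\partial_tG_t)\circ G_t^{-1}$ is defined on $B_2$, and is divergence free if $G$ preserves volume. Let $\chi$ be supported in $O$ and equal to $1$ near $W$, and let $H_G$ be the time-one map of $V_t^\chi$. If $\cN$ is small, then $G_t(W)$ stays in the interior of $\{\chi=1\}$, so $H_G=G$ on $W$. All steps depend continuously on $G$.

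(b) By the polar decomposition, $E=e^{X_1}e^{X_2}$ with traceless $X_1,X_2$ bounded in terms of $D$ and $d$. Take $\chi=1$ on $B_2$, supported in the interior of $B_3$. Apply in turn the time-one maps of $V^\chi$ for $V(x)=X_2x$, $X_1x$ and $y$.
\end{proof}

A \emph{chart} is a smooth embedding $\Gamma\colon B_4\to\R^d$ with $\det D\Gamma=1$. A set of charts is \emph{$P$-periodic} if it is a finite union of orbits $\{\Gamma+v\mid v\in P\Z^d\}$. Below, $o(1)$ is a quantity that tends to $0$ with $\eta$, uniformly in $F$.

\begin{prop}\label{prop:match}
Let $\cF$ be a bounded family of diffeomorphisms of distortion at most $D$. Put $M=(2D)^{N+2}$ and $P=2M$. There are disjoint $P$-periodic sets of charts $\cG_0,\dots,\cG_{N+2}$, called \emph{generations}, with union $\cG$, a compact set $Z\subset I$ of length at least $1-\epsilon$, a compact neighbourhood $W\subset B_2$ of $Z$ in $\R^d$, and a bounded family $\cH$, with the following properties.
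\begin{enumerate}
\item[(a)] The charts $\Gamma\in\cG$ are $M$-bi-Lipschitz, and the sets $\Gamma(W)$ are pairwise disjoint.
\item[(b)] $\cG_0$ consists of isometries. If $\|x-y\|=1$, then some $\Gamma\in\cG_0$ has $\Gamma(0)\in B_\epsilon(x)$ and $\Gamma(e_1)\in B_\epsilon(y)$.
\item[(c)] The members of $\cH$ have distortion at most $e^\epsilon$ and move points by at most $\epsilon$.
\item[(d)] Let $F\in\cF$ and $|\det DF-1|\le\eta$, with $\eta$ sufficiently small. Then there are $\Psi,\Psi'\in\cH$, and a bijection $m$ between two subsets of $\cG$ that both contain $\cG_0\cup\dots\cup\cG_N$, such that $m$ changes the generation by at most $2$ and
\[ \Psi'\circ F\circ\Psi\circ\Gamma=m(\Gamma)\quad\text{on }W \]
for all $\Gamma$ in its domain. Both $\Psi$ and $\Psi'$ are at uniform $C^1$-distance $o(1)$ from volume preserving members of $\cH$.
\end{enumerate}
\end{prop}
\begin{proof}
We first explain how charts are kept apart. Suppose that some orbits of charts have been chosen and that we want to add the orbit of an $M$-bi-Lipschitz chart $\Gamma'$. The arcs $\Gamma(I)$ chosen so far form a Lebesgue null set, as $d\ge2$. By Fubini's theorem, for almost every $v$ the set of $z\in I$ such that $\Gamma'(z)+v$ lies on one of these arcs has length zero. Also $\Gamma'(I)$ misses its own non-trivial $P\Z^d$-translates. So, after arbitrarily small translations of the new orbits, all arcs become disjoint once a subset of $I$ of length zero is discarded.

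Write $\cG_{\le n}=\cG_0\cup\dots\cup\cG_n$, which is empty for $n<0$. At stage $n$ we will have the following data, independent of $F$:
\begin{itemize}
\item the generations up to $n$, consisting of $(2D)^n$-bi-Lipschitz charts;
\item a compact set $Z_n\subset I$ of length greater than $1-\epsilon$, with a compact neighbourhood $W_{n-1}$, such that the sets $\Gamma(Z_n)$, $\Gamma\in\cG_{\le n}$, are pairwise disjoint;
\item a bounded family $\cF_n$ of distortion at most $De^{n\epsilon^2}\le2D$.
\end{itemize}
For each $F$ as in (d) we will also have $F_n\in\cF_n$ with $\det DF_n=1+o(1)$, and a bijection $m_n$ between subsets of $\cG_{\le n}$, with $F_n\circ\Gamma=m_n(\Gamma)$ on $W_{n-1}$. The domain of $m_n$ contains $\cG_{\le n-2}$, its range contains $\cG_{\le n-1}$, and it changes generations by at most $2$. To start, choose $\cG_0$ and $Z_0$ so that (b) holds, and put $W_{-1}=B_2$, $\cF_0=\cF$, $F_0=F$, $m_0=\varnothing$.

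\emph{The next generation.} By periodicity the sets $\Gamma(Z_n)$ are uniformly separated. Choose a compact neighbourhood $W_n$ of $Z_n$ and an open set $O_n$ with $W_n\subset O_n\subset W_{n-1}$, such that the sets $\Gamma(O_n)$, $\Gamma\in\cG_{\le n}$, are pairwise disjoint. Take $\cN$ from Lemma \ref{lem:paste}(a) for $W_n\subset O_n$. Any choice of maps $G_\Gamma\in\cN$ defines a diffeomorphism $\Psi_n$ by
\begin{equation}\label{eq:Psi}
\Psi_n=\Gamma\circ H_{G_\Gamma}\circ\Gamma^{-1}\ \text{ on }\Gamma(O_n)\quad(\Gamma\in\cG_{\le n}),\qquad\Psi_n={\rm id}\ \text{ elsewhere}.
\end{equation}
Shrink $\cN$ so that all these maps have distortion at most $e^{\epsilon^2}$ and move points by at most $\epsilon^2$.

Give $C^\infty(B_4,\R^d)$ a translation invariant metric. Let $\cE$ be the closure of the set of all translates of the maps $F'\circ\Gamma$ with $F'\in\cF_n$, $\Gamma\in\cG_{\le n}$. Its members are $(2D)^{n+1}$-bi-Lipschitz, and by the Arzel\`a--Ascoli theorem it is compact modulo $P\Z^d$. Hence there is $\delta>0$ such that, for all $\Theta,\Theta'\in\cE$ at distance at most $\delta$, the map $\Theta^{-1}\circ\Theta'$ is defined on $B_3$ and belongs to $\cN$. These maps form a compact set $\cC\subset\cN$.

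Let $\cE_0$ be the set of charts in $\cE$, and choose a $P$-periodic $\delta/4$-dense subset of $\cE_0$. Translate its orbits slightly, as in the first paragraph, to obtain a $\delta/2$-dense set $\cG_{n+1}\subset\cE_0$. Choose a compact set $Z_{n+1}\subset Z_n$ of length greater than $1-\epsilon$ that avoids the discarded null set. Let $\cF_{n+1}$ consist of all $(F'\circ\Psi_n)^{-1}$ with $F'\in\cF_n$ and $\Psi_n$ as in \eqref{eq:Psi} with all $G_\Gamma\in\cC$. This family is bounded because $\cC$ is compact.

\emph{The next matching.} For $\Gamma$ in the domain of $m_n$ put $G_\Gamma={\rm id}$. Any other $\Gamma\in\cG_{\le n}$ has generation $n-1$ or $n$. The map $\Theta=F_n\circ\Gamma\in\cE$ has Jacobian $1+o(1)$, so by compactness its distance from $\cE_0$ is $o(1)$. For small $\eta$ it is therefore within $\delta$ of some $\Gamma'\in\cG_{n+1}$. Put $G_\Gamma=\Theta^{-1}\circ\Gamma'\in\cC$, and extend $m_n$ by $\Gamma\mapsto\Gamma'$. With $\Psi_n$ from \eqref{eq:Psi}, we now have
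\[ F_n\circ\Psi_n\circ\Gamma=m_n(\Gamma)\quad\text{on }W_n\qquad\text{for all }\Gamma\in\cG_{\le n}. \]
The extended $m_n$ is injective, because $F_n\circ\Psi_n$ is injective and the sets $\Gamma(W_n)$ are disjoint. Let $m_{n+1}$ be its inverse, and let $F_{n+1}=(F_n\circ\Psi_n)^{-1}$.

Each $G_\Gamma$ has Jacobian $1+o(1)$, so it is at distance $o(1)$ from a volume preserving member of $\cC$. Using these members in \eqref{eq:Psi} gives a volume preserving map at $C^1$-distance $o(1)$ from $\Psi_n$. In particular $\det DF_{n+1}=1+o(1)$, and the inductive step is complete.

At stage $N+2$ choose $W_{N+2}$ as before, and put $Z=Z_{N+2}$, $W=W_{N+2}$, $m=m_{N+2}$. As $N$ is even, $F_{N+2}=\Psi'\circ F\circ\Psi$ with
\[ \Psi=\Psi_0\circ\Psi_2\circ\dots\circ\Psi_N,\qquad\Psi'=\Psi_{N+1}^{-1}\circ\dots\circ\Psi_3^{-1}\circ\Psi_1^{-1}. \]
Let $\cH$ consist of all products of these two forms, with the $G_\Gamma$ of each stage taken from the set $\cC$ of that stage. Each product has at most $N$ factors, which gives (c).
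\end{proof}

We can now construct one scale of the density.

\begin{prop}\label{prop:level}
There is $D_0=D_0(d)\ge1$ with the following property. Let $K\ge1$, $\kappa=1+c(K,d)/4$ and $0<\alpha\le\frac14$. Then there are a smooth lattice-periodic function $g$ of mean zero with $|g|\le\alpha$, and a constant $C_g$, such that:
\begin{enumerate}
\item[(a)] Every $K$-realisation $f\colon\R^d\to\R^d$ of $1+g$ satisfies $\Lip f\ge\kappa\|f(x)-f(y)\|$ whenever $\|x-y\|=1$.
\item[(b)] For each $\tau>0$ there is $\eta>0$ with the following property. If a diffeomorphism $F$ and a point $p$ satisfy
\[ \ds F\le2D_0,\quad\ds{DF(p)}\le2,\quad|\det DF-1|\le\eta,\quad\|D^2F\|\le\eta, \]
then there is a diffeomorphism $f$ with $f(p)=F(p)$,
\[ \ds f\le\max\{D_0,e^\alpha\ds F\},\quad\ds{Df(p)}\le2,\quad|\det Df-1|\le\alpha,\quad\|D^2f\|\le C_g, \]
and $\|f_*(b+g)-F_*b-g\|_*\le\tau$ for all measurable $b$ with $|b-1|\le\eta$.
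\end{enumerate}
\end{prop}

Here the error is measured by
\[ \|u\|_*=\sup\Big\{\Big|\int\omega u\,d\mu\Big|\ :\ \omega\text{ Lipschitz with compact support},\ \|\nabla\omega\|_{L^1}\le1\Big\}. \]
Note that $\|u(\cdot/L)\|_*=L\|u\|_*$. We need one more property of this quantity.

\begin{lem}\label{lem:star}
If $f,F$ are diffeomorphisms of distortion at most $D$ with $\|f-F\|\le s$ everywhere, then $\|f_*u-F_*u\|_*\le(2+2^d)D^ds\sup|u|$.
\end{lem}
\begin{proof}
It suffices to bound $\|\omega\circ f-\omega\circ F\|_{L^1}$. Let $\omega_s(x)$ be the mean of $\omega$ over $B_s(x)$. Then $\|\omega-\omega_s\|_{L^1}\le s\|\nabla\omega\|_{L^1}$, and composition with $f$ or $F$ multiplies $L^1$-norms by at most $D^d$. Moreover
\[ |\omega_s(f(x))-\omega_s(F(x))|\le\frac{s}{\mu(B_s)}\int_{B_{2s}(F(x))}\|\nabla\omega\|\,d\mu, \]
and the integral of the right side over $x$ is at most $2^dD^ds\|\nabla\omega\|_{L^1}$.
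\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $C_2=e^{2C_1+1}$. Let $C_3$ bound the distortion of the family in Lemma \ref{lem:paste}(b) for $D=9C_2^4$, and put $D_0=3C_2^2C_3$. These constants depend only on $d$. Next take $\epsilon=1/N$ sufficiently small in terms of $d,K,\alpha$. Throughout, $\eta$ is chosen last.

Fix an even smooth probability density supported in $B_1$. For $F$ as in (b), let $\tilde F$ be its convolution with $F$. Then $\tilde F-F$, $D\tilde F-DF$ and each $D^j\tilde F$ with $j\ge2$ are $O(\eta)$. So for all $\eta$ below a threshold depending only on $d$, the maps $\tilde F$ are diffeomorphisms of distortion at most $3D_0$ and belong to one bounded family $\cF$. Apply Proposition \ref{prop:match} to $\cF$, and then Proposition \ref{prop:patterns} with the resulting $M$.

\emph{Definition of $g$.} Divide $I$ into segments $[z,z+\ell e_1]$ of equal length $\ell$, and keep those that meet $Z$. For each of them let $Q_z=z+\ell Q$. We call the sets $\Gamma(Q_z)$, $\Gamma\in\cG$, \emph{cells}. Take $\ell$ so small that $Q_z\subset W$, that cells have diameter at most $\epsilon$, and that $\ds{D\Gamma(x)D\Gamma(z)^{-1}}\le e^\epsilon$ for $x\in Q_z$. The cells have disjoint interiors. Let $u_j(x)=\sum_z(\sigma_j((x-z)/\ell)-1)$. Give each chart $\Gamma\in\cG_n$ the depth $j(\Gamma)=\max\{N-n,0\}$, and put
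\[ g=\sum_{\Gamma\in\cG}\Gamma_*u_{j(\Gamma)} . \]
This function is smooth and $P\Z^d$-periodic, and $|g|\le25\epsilon\le\alpha$. It has mean zero because $\int_Q\sigma_j=\int_Q\sigma_0=1$.

The depth of a cell $\Gamma(Q_z)$ can be changed from $i$ to $j$ as follows. Take a diffeomorphism $\phi$ with $\phi_*\sigma_i=\sigma_j$ given by Proposition \ref{prop:patterns} for $A=D\Gamma(z)$, and conjugate it by $x\mapsto\Gamma(z+\ell x)$. The result is supported in the cell, pushes $1+\Gamma_*u_i$ to $1+\Gamma_*u_j$ there, and has distortion at most
\begin{equation}\label{eq:cost}
\exp\big(2\epsilon+2C_1\epsilon|i-j|\big).
\end{equation}
Such changes can be made in all cells at once. The resulting maps move points by at most $\epsilon$. They form a bounded family, since only finitely many $\phi$ are needed. In particular, changing all depths to $0$ gives a diffeomorphism $\Phi_0$ with
\[ (\Phi_0)_*(1+g)=1,\qquad\ds{\Phi_0}\le C_2 . \]

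\emph{Proof of} (a). Let $S=\|f(x)-f(y)\|\ge1/K$, and take $\Gamma\in\cG_0$ as in Proposition \ref{prop:match}(b). Then $\|f\Gamma(e_1)-f\Gamma(0)\|\ge S-2K\epsilon$. The discarded segments have total length at most $\epsilon$. So $f\circ\Gamma$ stretches the endpoints of some kept segment $[z,z+\ell e_1]$ by a factor of at least $S-3K\epsilon$. The map $x'\mapsto\ell^{-1}f\Gamma(z+\ell x')$ is a $K$-realisation of $\sigma_N$ on $Q$. Hence $\Lip f\ge(1+c/2)(1-3K^2\epsilon)S\ge\kappa S$.

\emph{Proof of} (b). Apply Proposition \ref{prop:match}(d) to $\tilde F$, and put $F'=\Psi'\circ\tilde F\circ\Psi$. Let $\Phi$ change the depth from $j(\Gamma)$ to $j(m(\Gamma))$ in all cells of all charts $\Gamma$ in the domain of $m$, and put $F''=F'\circ\Phi$. Charts outside the domain or the range of $m$ have depth $0$, and $F'\circ\Gamma=m(\Gamma)$ on $W$. Therefore
\begin{equation}\label{eq:exact}
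F''_*(1+g)=F'_*1+\sum_\Gamma m(\Gamma)_*u_{j(m(\Gamma))}=F'_*1+g .
\end{equation}
The depths change by at most $2$. By \eqref{eq:cost} and $\|D^2F\|\le\eta$, for small $\eta$ and all $x$ we have
\[ \ds{DF''(x)}\le e^{C\epsilon}\ds{DF(x)},\qquad\|F''(x)-F(x)\|\le C\epsilon,\qquad C=C(d). \]
Thus $\ds{F''}\le e^\alpha\ds F$, we have $\ds{DF''}\le3$ on $B_4(p)$, and $q=(F'')^{-1}(F(p))$ lies in $B_{1/2}(p)$.

Next we correct the map at the base point. Let
\[ E=\lambda\,D\Phi_0(q)\,DF''(q)^{-1}D\Phi_0(p)^{-1}, \]
with $\lambda>0$ chosen so that $\det E=1$. Then $\lambda^{\pm1}\le3C_2^2$, so $\ds E\le9C_2^4$. Lemma \ref{lem:paste}(b), translated to the point $\Phi_0(p)$, gives a volume preserving $J$ that sends $\Phi_0(p)$ to $\Phi_0(q)$ with derivative $E$. The map $\Xi=\Phi_0^{-1}\circ J\circ\Phi_0$ is supported in $B_4(p)$, sends $p$ to $q$, and satisfies $\Xi_*(1+g)=1+g$. Put $f=F''\circ\Xi$.

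Then $f(p)=F(p)$, and $Df(p)$ is $\lambda$ times the identity. On $B_4(p)$ we have $\ds{Df}\le3C_2^2C_3=D_0$, and elsewhere $f=F''$. The maps $\Phi$ and $\Xi$ have Jacobian $1+O(\epsilon)$, since they push densities within $25\epsilon$ of $1$ to such densities, and $F'$ has Jacobian $1+o(1)$. So $|\det Df-1|\le\alpha$. In particular $|\lambda^d-1|\le\frac14$, whence $\ds{Df(p)}\le2$. All factors of $f$ come from bounded families that do not depend on $\tau$, which gives $C_g$.

Finally, by \eqref{eq:exact},
\[ f_*(b+g)-F_*b-g=(F'_*1-F_*1)+\big(f_*(b-1)-F_*(b-1)\big). \]
As $\|f-F\|$ is bounded in terms of $d$, the second term has norm $O(\eta)$ by Lemma \ref{lem:star}. For the first, let $\bar\Psi,\bar\Psi'\in\cH$ be the volume preserving approximations of $\Psi,\Psi'$, and put $\bar F=\bar\Psi'\circ F\circ\bar\Psi$. Then $\sup\|F'-\bar F\|=o(1)$, and $\bar F_*1-F_*1=\bar\Psi'_*u-u$ with $u=F_*1-1=O(\eta)$. Two more applications of Lemma \ref{lem:star} give $\|F'_*1-F_*1\|_*=o(1)$. So the total is at most $\tau$ for small $\eta$.
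\end{proof}

Part (a) passes to point sets by a rescaling argument as in \cite{BK,McM}.

\begin{lem}\label{lem:discrete}
For $g,K,\kappa$ as in Proposition \ref{prop:level} there is $\theta\in(0,1)$ with the following property. Let $\Lambda$ be a Delone set and $L\ge1/\theta$, and suppose that
\begin{equation}\label{eq:count}
\Big|L^{-d}\#(\Lambda\cap LE)-\int_E(1+g)\,d\mu\Big|\le\theta
\end{equation}
for all axis-parallel cubes $E$ of side at most $1$. Then every $K$-bi-Lipschitz bijection $f\colon\Lambda\to\Z^d$ satisfies $\Lip_{\theta L}f\ge\sqrt\kappa\,\Lip_\infty f$.
\end{lem}
\begin{proof}
Otherwise take counterexamples with $\theta_n\to0$, and rescale them to bijections $f_n\colon L_n^{-1}\Lambda_n\to L_n^{-1}\Z^d$. We may assume that $\Lip_\infty f_n\to S\in[1/K,K]$. By \eqref{eq:count} the covering radius of $L_n^{-1}\Lambda_n$ tends to $0$. Take a very distant pair of points that $f_n$ stretches by at least $S-o(1)$. Divide the segment between them into parts of length close to $1$, and move the division points to nearby points of $L_n^{-1}\Lambda_n$. This gives $x_n,y_n$ with $\|x_n-y_n\|\to1$ and $\|f_n(x_n)-f_n(y_n)\|\ge S-o(1)$.

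After translating the source by a period of $g$ and the target by a vector of $L_n^{-1}\Z^d$, we may assume that $x_n$ is bounded and $f_n(x_n)=0$. A subsequence of $f_n$ converges locally uniformly to a $K$-bi-Lipschitz map $f\colon\R^d\to\R^d$. The counting measures of source and target, divided by $L_n^d$, converge vaguely to $(1+g)\mu$ and $\mu$. So $f$ pushes the first measure to the second, and is a $K$-realisation of $1+g$. Proposition \ref{prop:level}(a) gives $\Lip f\ge\kappa S$. But $\Lip_{\theta_n}f_n<\sqrt\kappa\,\Lip_\infty f_n$ gives $\Lip f\le\sqrt\kappa\,S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(ii)}]
Any continuous $\rho\colon\R^d\to[\frac12,\frac32]$ can be discretised as follows. Cut each column $\R\times(v+[0,1)^{d-1})$, $v\in\Z^{d-1}$, into half-open boxes of $\rho$-mass $1$, which we call \emph{tiles}. Their lengths lie in $[\frac23,2]$, so we can choose one point of $\frac12\Z^d$ in each. The result is a Delone set. In a cube of side at most $L$, where $L\ge1$, its number of points differs from the $\rho$-mass by at most $C_4L^{d-1}$, with $C_4=C_4(d)$.

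\emph{Choice of the scales.} Let $(K_k)_{k\ge1}$ take every positive integer value infinitely often, and fix any $0<\alpha_1\le\frac14$. Given $\alpha_k$, take $g_k$ from Proposition \ref{prop:level} for $K_k,\alpha_k$, and $\theta_k$ from Lemma \ref{lem:discrete}. Choose $L_k\ge k/\theta_k$ so large that $C_{g_k}L_{k-1}/L_k\le\eta_{k-1}$ (if $k\ge2$) and
\begin{equation}\label{eq:Lk}
\frac{C_4}{L_k}+L_k^{-d}\Big|\int_{L_kE}\sum_{j<k}g_j(x/L_j)\,dx\Big|\le\frac{\theta_k}2
\end{equation}
for all cubes $E$ of side at most $1$. This is possible because each $g_j$ is periodic with mean zero. Then take $\eta_k$ from Proposition \ref{prop:level}(b) for $\tau=2^{-k}/L_k$, and put $\alpha_{k+1}=\frac14\min\{\alpha_k,\eta_k,\theta_k\}$. Thus
\begin{equation}\label{eq:tail}
\sum_{j\ge1}\alpha_j\le\tfrac43\alpha_1\le\tfrac13,\qquad\sum_{j>k}\alpha_j\le\tfrac13\min\{\eta_k,\theta_k\}.
\end{equation}
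Let $\Lambda_0$ be a discretisation of $\rho(x)=1+\sum_{k\ge1}g_k(x/L_k)$.

\emph{The set $\Lambda_0$ is not rectifiable.} Suppose that $f\colon\Lambda_0\to\Z^d$ is a $K$-bi-Lipschitz bijection, with $K\in\N$. By \eqref{eq:Lk} and \eqref{eq:tail}, condition \eqref{eq:count} holds for $g_k,L_k,\theta_k$. So for the infinitely many $k$ with $K_k=K$ we have
\[ \Lip_kf\ge\Lip_{\theta_kL_k}f\ge\sqrt\kappa\,\Lip_\infty f, \]
where $\kappa>1$ depends only on $K$ and $d$. This is impossible, since $\Lip_kf\to\Lip_\infty f\in[1/K,K]$.

\emph{All translates of $\Lambda_0$ are uniformly equivalent.} Fix $p,p'\in\R^d$ and $n\in\N$. Let $\rho_k(x)=1+\sum_{j=k}^ng_j(x/L_j)$, so that $\rho_{n+1}=1$. Starting from $f_{n+1}(x)=x+p'-p$, we construct diffeomorphisms $f_n,\dots,f_1$ with
\begin{gather*}
f_k(p)=p',\qquad\ds{Df_k(p)}\le2,\qquad\ds{f_k}\le D_0e^{\alpha_k+\dots+\alpha_n}\le2D_0,\\
|\det Df_k-1|\le\alpha_k,\qquad\|D^2f_k\|\le C_{g_k}/L_k,\qquad\|(f_k)_*\rho_k-\rho_k\|_*\le2^{-k}+\dots+2^{-n}.
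\end{gather*}
Given $f_{k+1}$, put $F(x)=f_{k+1}(L_kx)/L_k$ and $b(x)=\rho_{k+1}(L_kx)$. By \eqref{eq:tail} and the choice of $L_{k+1}$, Proposition \ref{prop:level}(b) applies to $g_k$, $F$, $b$ and the point $p/L_k$. It gives a map $f$, and we set $f_k(x)=L_kf(x/L_k)$. The error in $\|\cdot\|_*$ increases by at most $L_k\tau=2^{-k}$, and the other bounds are immediate.

Let $n\to\infty$. A subsequence of the maps $f_1$ converges locally uniformly to a $2D_0$-bi-Lipschitz homeomorphism $f$ with
\[ f(p)=p',\qquad\|f_*\rho-\rho\|_*\le1 . \]
Both $\rho$ and $f_*\rho$ are at least $1/s$, where $s=2(2D_0)^d$. Denote them by $\rho',\rho''$, in either order. For a compact set $E$ let $\omega=\max\{0,1-\dist(\cdot,E)/s\}$ and $A=\{0<\omega<1\}$. Then $\int\omega(\rho'-\rho'')\le\mu(A)/s$, and so
\[ \int_E\rho'-\int_{E\cup A}\rho''=\int\omega(\rho'-\rho'')-\int_A\big(\omega\rho'+(1-\omega)\rho''\big)\le0 . \]
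Hence $\int_E\rho'\le\int_{E+B_s}\rho''$. Form a bipartite graph on two copies of the set of tiles by joining $T$ to $T'$ if $\dist(f(T),T')\le s$. The sets $f(T)$ have $f_*\rho$-mass $1$ and the sets $T'$ have $\rho$-mass $1$, so Theorem \ref{thm:hall} applies. It gives a bijection $\pi$ of $\Lambda_0$ with $\|\pi(x)-f(x)\|$ bounded in terms of $d$. Distinct points of $\Lambda_0$ are at least $\frac12$ apart, so $\pi$ is bi-Lipschitz with a constant depending only on $d$. Therefore there is $K=K(d)$ with
\[ \Lambda_0-p\sim_K\Lambda_0-p'\qquad\text{for all }p,p'\in\R^d. \]

\emph{Passing to a repetitive set.} By Lemma \ref{lem:closed}, every element of $\X_{\Lambda_0}$ is ble to $\Lambda_0$. Take $\Lambda$ in a minimal closed invariant subset of $\X_{\Lambda_0}$. It lies in a translate of $\frac12\Z^d$, so it has FLC and is repetitive, and its hull is as in (ii). The mean of $\rho$ over a large cube tends to $1$ uniformly in the position of the cube. The same is then true of the number of points per unit volume of $\Lambda_0$, and of $\Lambda$. So $\Lambda$ has density $1$.
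\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm(iii)}]
We use a Toeplitz construction; compare \cite{CN}. A \emph{template} is a pair $(A,H)$ of disjoint subsets of $\Z^d$, both invariant under $n\Z^d$ for some even $n$, with $2\Z^d\subset A$ and $H\ne\varnothing$. The points of $H$ are \emph{undecided}. A \emph{completion} is a set $Y$ with $A\subset Y\subset A\cup H$.

Every template has a non-rectifiable completion. To see this, let $a=\#(A\cap[0,n)^d)$ and $\lambda=a+\frac12$. Take $\rho$ and $\Lambda_0$ as above, with $\alpha_1$ so small that $\tilde\rho(x)=\lambda\rho(\lambda^{1/d}x)$ has values in $[a,a+1]$. Cut the columns into boxes of $\tilde\rho$-mass $1$. Either $a$ or $a+1$ of these boxes begin in each cube $z+[0,1)^d$, $z\in\Z^d$. So there is a completion $Y$ such that $n^{-1}Y$ has exactly that many points in each cube. The tiles of $\Lambda_0$, scaled by $\lambda^{-1/d}$, also have $\tilde\rho$-mass $1$. By Theorem \ref{thm:hall} they can be matched with the boxes so that matched sets intersect. Hence $n^{-1}Y$ is bde to $\lambda^{-1/d}\Lambda_0$, and $Y$ is not rectifiable.

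Now enumerate $\Z^d$, and start from the template $(2\Z^d,\Z^d\setminus2\Z^d)$. At step $k$ let $(A,H)$ be the current template, with period $n$, and let $Y$ be a non-rectifiable completion. The periodic set $A$ is rectifiable by Lemma \ref{lem:DF}, so $A\not\sim_kY$. By Lemma \ref{lem:closed} there is $s$ such that $Y'\not\sim_kY''$ for all sets $Y',Y''$ between $2\Z^d$ and $\Z^d$ that agree on $B_s$ with $A$ and $Y$, respectively. Choose $t_k\in n\Z^d$ with $\|t_k\|>2s$. Decide the points of $H\cap B_s$ according to $A$, and those of $H\cap B_s(t_k)$ according to $Y+t_k$. If the $k$-th point of $\Z^d$ is still undecided, decide it arbitrarily. Repeat these finitely many decisions periodically, with a period that is a multiple of $n$ and so large that no conflict arises and some points remain undecided. This gives the next template.

Every point is eventually decided, and we obtain a Delone set $\Lambda\subset\Z^d$. Each of its patches repeats along a lattice, so $\Lambda$ is repetitive. By construction $\Lambda\not\sim_k\Lambda-t_k$ for every $k$. Thus \eqref{eq:uniform} fails for every $K'$, and the proof of Theorem \ref{thm:bl} shows that $\X_\Lambda$ is as in (iii).
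\end{proof}

\begin{rem}
The difference between the two equivalence relations lies in Lemma \ref{lem:DF}. Bounded distance equivalence is governed by linear inequalities, which can be averaged over translations. The set $\Lambda_0$ shows that this lemma has no bi-Lipschitz analogue for $d\ge2$. By Theorem \ref{thm:bd}, the single ble class of a hull as in case (ii) splits into $2^{\aleph_0}$ bde classes, each of them meagre and null for every invariant measure.
\end{rem}

\begin{thebibliography}{McM}

\bibitem[BG]{BG} M.~Baake, U.~Grimm, \emph{Aperiodic Order, Vol.~1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem[BK]{BK} D.~Burago, B.~Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, \emph{Geom. Funct. Anal.} 8 (1998), 273--282.

\bibitem[CN]{CN} M.~I.~Cortez, A.~Navas, Some examples of repetitive, non-rectifiable Delone sets, \emph{Geom. Topol.} 20 (2016), 1909--1939.

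\bibitem[DF]{DF} A.~Dudko, S.~Favorov, A new description of uniformly spread discrete sets, arXiv:2510.11061.

\bibitem[FGS]{FGS} D.~Frettl\"oh, A.~Garber, L.~Sadun, Number of bounded distance equivalence classes in hulls of repetitive Delone sets, arXiv:2101.02514.

\bibitem[Hay]{Hay} A.~Haynes, A cut-and-project set which is not bi-Lipschitz equivalent to a lattice, arXiv:2610.27640.

\bibitem[Kec]{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Lac]{Lac} M.~Laczkovich, Uniformly spread discrete sets in $\R^d$, \emph{J. London Math. Soc.} 46 (1992), 39--57.

\bibitem[Mag]{Mag} A.~Magazinov, The family of bi-Lipschitz classes of Delone sets in Euclidean space has the cardinality of the continuum, \emph{Proc. Steklov Inst. Math.} 275 (2011); arXiv:1008.0565.

\bibitem[McM]{McM} C.~T.~McMullen, Lipschitz maps and nets in Euclidean space, \emph{Geom. Funct. Anal.} 8 (1998), 304--314.

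\bibitem[Mos]{Mos} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem[Rad]{Rado} R.~Rado, Factorization of even graphs, \emph{Quart. J. Math. Oxford} 20 (1949), 95--104.

\bibitem[SS1]{SS1} Y.~Smilansky, Y.~Solomon, A dichotomy for bounded displacement equivalence of Delone sets, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:2011.00106.

\bibitem[SS2]{SS2} Y.~Smilansky, Y.~Solomon, BiLipschitz and bounded displacement equivalence of Delone sets, arXiv:2609.01763.

\bibitem[Sol]{Sol} Y.~Solomon, Continuously many bounded displacement non-equivalences in substitution tiling spaces, \emph{J. Math. Anal. Appl.} 492 (2020).

\end{thebibliography}

\end{document}
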